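\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}[1]{\mathbb P\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\med}{med}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Distributed Estimation and Normal Approximation:\\ a Short Proof of the Minsker--Strawn Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the deviation bound of Minsker and Strawn for the median of independent, approximately normal estimators.
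The proof applies Markov's inequality to a product of factors $1\pm2\sqrt{s/k}$, and it calls on no concentration theorem.
We recover the bound under the original hypotheses and with the original radius, while the failure probability drops from $4e^{-2s}$ to $2e^{-2s}$.
The same product handles U-quantiles and robust M-estimators. For the latter, we show that a constant in the original statement has to be corrected.
\end{abstract}

\section{Introduction.}

A sample that is too large for one machine can be divided among many, each of which reports its own estimate.
If the reports are merged by taking their median, a few faulty machines cannot ruin the answer.
It is less obvious that the median stays accurate when the machines are numerous and each of them sees little data.

\citet{MS} showed that it does, provided that the reports are close to normal.
Their main theorem bounds the error of the median by the sum of a sub-Gaussian term and the average error of normal approximation.
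The question addressed here is how little is needed to prove this theorem.
We show that Markov's inequality and the inequality between the arithmetic and geometric means (AM--GM) suffice.

\subsection{Background and related work.}

Suppose that independent observations $X_1,\ldots,X_N$ are split into disjoint groups $G_1,\ldots,G_k$, and that group $G_j$ produces an estimator $\bar\theta_j$ of a real parameter $\theta_\ast$. The merged estimator is
\[
\widehat\theta^{(k)}=\med(\bar\theta_1,\ldots,\bar\theta_k).
\]
When the $\bar\theta_j$ are sample means, this is the median-of-means estimator \citep{NY,JVV,AMS}.

The proof in \citep{MS} controls the empirical distribution function of the $\bar\theta_j$ at two auxiliary points by the bounded difference inequality, and then locates these points by normal approximation.
The shortest treatments known to us use Hoeffding's inequality for the first step.
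\citet[Section 2.1]{LM} argue in this way for identically distributed block means, and \citet{Xia} and \citet{Louati} do so for medians of observations with unequal scales.
Written out in full, these proofs include that of Hoeffding's inequality: one introduces a moment generating function, bounds its logarithm by calculus, and optimizes over a free parameter.
The proof below needs none of these steps.

Its ingredients are classical, and we claim no new tail inequality.
The bound $(4p(1-p))^{k/2}$ on the failure probability of a majority vote is standard for identically distributed trials \citep[Section 10.2]{Sipser}.
Up to normalization, our product is the exponential of \citet{Chernoff} at the optimal value of the parameter, and AM--GM is used to absorb unequal means as in Theorem 1 of \citet{Hoeffding}.
Products of linear factors are also the capital processes of betting arguments \citep{WR}.
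Our contribution is to apply such a product directly to the merged estimator, where it replaces the concentration step altogether.

\subsection{Organization of the paper.}

Section \ref{sec:univar} states the results, and section \ref{sec:proofs} proves them.
The complete proof of the main theorem is section \ref{sec:proof1}, which depends on no other result.
Appendix \ref{app} contains a counterexample concerning M-estimators.
Theorem and section numbers attributed to \citep{MS} refer to the arXiv text, and our comments concern that text rather than the journal version \citep{M19}.

\subsection{Notation.}

We write $\Phi$ and $\phi$ for the standard normal distribution function and density.
A median of a finite list is any number $x$ such that at least half of the entries are $\geq x$ and at least half are $\leq x$; the results hold for every choice of median.
The one-sided derivatives of a convex function $\rho$ are $\rho'_-$ and $\rho'_+$, and $\|\rho'\|_\infty=\sup_x|\rho'_-(x)|$.

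\subsection{Main results.}

Theorem \ref{th:main} below is Theorem 1 of \citep{MS}, with a smaller failure probability.
The idea of the proof is to multiply by $1+a$ for each local estimator that exceeds the target interval, and by $1-a$ for each one that does not.
For the natural choice of $a$, the product has mean at most $(1-a^2)^k$.
If the median exceeds the interval, the product is at least $(1-a^2)^{k/2}$, and so this event is rare.
Theorems \ref{th:M} and \ref{th:U} carry the same argument over to the other univariate merging rules of \citep{MS}.

\section{The univariate case.}
\label{sec:univar}

The groups and their sizes $n_1,\ldots,n_k$ are fixed throughout. We abbreviate the quantities $\sigma^{(j)}_{n_j}$ and $g_j(n_j)$ of \citep{MS} to $\sigma_j$ and $g_j$.

\begin{assumption}
\label{ass}
The estimators $\bar\theta_1,\ldots,\bar\theta_k$ are independent, $\sigma_1,\ldots,\sigma_k$ are positive numbers, and
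\[
g_j=\sup_{t\in\mathbb R}\left|\pr{\bar\theta_j-\theta_\ast\leq t}-\Phi(t/\sigma_j)\right|.
\]
\end{assumption}

The original assumption also asks that $g_j\to0$ as $n_j\to\infty$, which we will not need. For $s>0$, put
\[
H_k=\Big(\frac1k\sum_{j=1}^k\frac1{\sigma_j}\Big)^{-1},\qquad
\alpha_j=\frac{H_k}{\sigma_j},\qquad
\bar g=\frac1k\sum_{j=1}^k g_j,\qquad
B=\bar g+\sqrt{\frac sk}.
\]
The weights $\alpha_j$ have average $1$. For $b>0$ with $b\max_j\alpha_j<1/2$, define the radius
\[
\zeta(b)=\max_{j=1,\ldots,k}\ \sigma_j\,\Phi^{-1}\Big(\frac12+\alpha_jb\Big).
\]

\subsection{Merging procedure based on the median.}

\begin{theorem}
\label{th:main}
Let assumption \ref{ass} hold, and let $s>0$ be such that $B\max_j\alpha_j<1/2$. Then
\[
\pr{\big|\widehat\theta^{(k)}-\theta_\ast\big|>\zeta(B)}\leq2\Big(1-\frac{4s}{k}\Big)^{k/2}\leq2e^{-2s}.
\]
\end{theorem}
\begin{proof}
See section \ref{sec:proof1}.
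\end{proof}

The number $\zeta(B)$ is exactly the radius called $\zeta(s)$ in \citep{MS}. Its explicit estimate, Lemma 1 of that paper, also has a short proof.

\begin{lemma}
\label{lem}
If $b\max_j\alpha_j\leq1/3$, then $\zeta(b)\leq3H_kb$.
\end{lemma}
\begin{proof}
See section \ref{sec:prooflem}.
\end{proof}

\begin{remark}
Suppose that the $\bar\theta_j$ are i.i.d.\ $N(\theta_\ast,\sigma_1^2)$ and $k$ is odd.
Then $\widehat\theta^{(k)}>\theta_\ast+\zeta(B)$ exactly when a binomial variable with parameters $k$ and $\frac12-\sqrt{s/k}$ exceeds $k/2$.
Every proof of the theorem therefore has to bound the failure probability of a majority vote, and ours does little else.
\end{remark}

\subsection{Example: the median-of-means estimator.}

\begin{corollary}
Let the data be i.i.d.\ with mean $\theta_\ast$, variance $\sigma^2>0$ and $\beta=\E|X_1-\theta_\ast|^3/\sigma^3<\infty$.
Let $\bar\theta_1,\ldots,\bar\theta_k$ be the means of disjoint groups of size $n$.
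If $0.4748\beta/\sqrt n+\sqrt{s/k}\leq1/3$, then with probability at least $1-2e^{-2s}$,
\[
\big|\widehat\theta^{(k)}-\theta_\ast\big|\leq\sigma\left(\frac{1.43\,\beta}{n}+3\sqrt{\frac{s}{kn}}\right).
\]
\end{corollary}
\begin{proof}
Take $\sigma_j=\sigma/\sqrt n$. The Berry--Esseen theorem, with the constant of \citet{Shevtsova}, states that $g_j\leq0.4748\beta/\sqrt n$.
Now apply Theorem \ref{th:main} and Lemma \ref{lem}.
\end{proof}

\subsection{Merging procedures based on robust M-estimators.}
\label{sec:M}

Let $\rho$ be convex and even with $0<\|\rho'\|_\infty<\infty$, and let $\widehat\theta^{(k)}_\rho$ be any minimizer of $z\mapsto\sum_j\rho(z-\bar\theta_j)$.
We use the familiar description of such a loss as a smoothed absolute value.
The function $\psi=\rho'_-/\|\rho'\|_\infty$ is nondecreasing and left-continuous, with limits $\pm1$ at $\pm\infty$. Hence there is a random variable $V$ with
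\[
\pr{V<x}=\frac{1+\psi(x)}2,\qquad x\in\mathbb R,
\]
and $V$ is symmetric because $\rho$ is even. Set $\smin=\min_j\sigma_j$ and
\[
\kappa=\E\exp\Big(-\frac{V^2}{2\smin^2}\Big)\in(0,1].
\]
For $\rho(x)=|x|$ we have $V=0$ and $\kappa=1$.

\begin{theorem}
\label{th:M}
Let assumption \ref{ass} hold, and let $s>0$ be such that $(B/\kappa)\max_j\alpha_j<1/2$. Then
\[
\pr{\big|\widehat\theta^{(k)}_\rho-\theta_\ast\big|>\zeta(B/\kappa)}\leq2e^{-2s}.
\]
\end{theorem}
\begin{proof}
See section \ref{sec:proofM}.
\end{proof}

To compare this with \citep{MS}, let $C_\rho>0$ be such that $\psi(x)\geq1/2$ for $x>C_\rho$, and put $c=C_\rho/\smin$.
Since $\max_j\alpha_j=H_k/\smin$, Theorem 2 of that paper asserts that, for differentiable $\rho$, with probability at least $1-4e^{-2s}$,
\begin{equation}
\label{eq:printed}
\big|\widehat\theta^{(k)}_\rho-\theta_\ast\big|\leq r_0:=3H_k\,e^{c^2}\Big(\sqrt{\frac sk}+2\bar g\Big),
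\qquad\text{provided that } r_0\leq0.99\,\smin.
\end{equation}
This assertion is false in general, as appendix \ref{app} shows. The following version is correct.

\begin{corollary}
\label{cor:M}
For every $\rho$ as above, \eqref{eq:printed} holds with probability at least $1-2e^{-2s}$ once $\sqrt{s/k}$ is replaced by $2\sqrt{s/k}$ in the definition of $r_0$.
The replacement is unnecessary for Huber's loss, and also whenever $c^2\geq\log4$.
\end{corollary}
\begin{proof}
By Theorem \ref{th:M} and Lemma \ref{lem}, the radius $3H_kB/\kappa$ is valid as long as it is at most $\smin$.
Since $\pr{|V|\leq C_\rho}\geq1/2$, we have $\kappa\geq\frac12e^{-c^2/2}$, which gives the first claim.
For the second it is enough that $\kappa\geq e^{-c^2}$, and this follows from the same estimate if $c^2\geq\log4$.
For Huber's loss, $\rho'(x)=\max(-M,\min(x,M))$, so $V$ is uniform on $[-M,M]$ and $C_\rho\geq M/2$.
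Jensen's inequality then gives $\kappa\geq e^{-M^2/(6\smin^2)}\geq e^{-c^2}$.
\end{proof}

The counterexample uses unequal scales $\sigma_j$. We do not decide whether \eqref{eq:printed} holds for every $\rho$ when the scales are equal.

\subsection{Connections to U-quantiles.}

Let the data be i.i.d.\ and let $n=\lfloor N/k\rfloor$.
Apply one estimator to every subsample $J\subseteq\{1,\ldots,N\}$ of size $n$, and denote the result by $\bar\theta_J$.
The $\bar\theta_J$ share a distribution, and hence a scale $\sigma_n$ and an error $g$ in the sense of assumption \ref{ass}.
Let $\widetilde\theta^{(k)}$ be their median. We recover Theorem 4 of \citep{MS}, again with half the failure probability.

\begin{theorem}
\label{th:U}
If $s>0$ and $g+\sqrt{s/k}<1/2$, then with probability at least $1-2e^{-2s}$,
\[
\big|\widetilde\theta^{(k)}-\theta_\ast\big|\leq\sigma_n\Phi^{-1}\Big(\frac12+g+\sqrt{\frac sk}\Big).
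\]
\end{theorem}
\begin{proof}
See section \ref{sec:proofU}.
\end{proof}

\section{Proofs.}
\label{sec:proofs}

After a translation, we may assume that $\theta_\ast=0$. We write $\eps=\sqrt{s/k}$; the hypotheses of each theorem imply that $\eps<1/2$.

\subsection{Proof of Theorem \ref{th:main}.}
\label{sec:proof1}

Let $\zeta=\zeta(B)$, and set $Y_j=1+2\eps$ if $\bar\theta_j>\zeta$ and $Y_j=1-2\eps$ otherwise.
By the definitions of $g_j$ and $\zeta$,
\begin{equation}
\label{eq:p}
p_j:=\pr{\bar\theta_j>\zeta}\leq\tfrac12-\alpha_jB+g_j,
\end{equation}
so the average of the $p_j$ is at most $\frac12-\eps$. Independence and AM--GM give
\begin{equation}
\label{eq:mean}
\E\prod_{j=1}^kY_j=\prod_{j=1}^k(1-2\eps+4\eps p_j)\leq(1-4\eps^2)^k.
\end{equation}
If $\widehat\theta^{(k)}>\zeta$, then at least half of the $Y_j$ equal $1+2\eps$, and so $\prod_jY_j\geq(1-4\eps^2)^{k/2}$.
By Markov's inequality,
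\[
\pr{\widehat\theta^{(k)}>\zeta}\leq(1-4\eps^2)^{k/2}\leq e^{-2s}.
\]
Replacing $\bar\theta_j$ by $-\bar\theta_j$ leaves $g_j$ unchanged, as the normal law is continuous and symmetric. This gives the same bound for the lower tail. \qed

\subsection{Proof of Theorem \ref{th:M}.}
\label{sec:proofM}

Let $\zeta=\zeta(B/\kappa)$ and $Y_j=1+2\eps\,\psi(\bar\theta_j-\zeta)$. Take $V$ independent of the data. Then $\E Y_j=1-2\eps+4\eps p_j$, where now
\[
p_j:=\pr{\bar\theta_j>\zeta+V}\leq1-\E\,\Phi\big((\zeta+V)/\sigma_j\big)+g_j.
\]
Since $V$ is symmetric and $\frac12\big(\phi(x+v)+\phi(x-v)\big)=\phi(x)e^{-v^2/2}\cosh(xv)\geq\phi(x)e^{-v^2/2}$,
\[
\E\,\Phi\Big(\frac{\zeta+V}{\sigma_j}\Big)-\frac12
=\int_0^{\zeta/\sigma_j}\E\,\phi\Big(x+\frac V{\sigma_j}\Big)\,dx
\geq\kappa\Big(\Phi\Big(\frac\zeta{\sigma_j}\Big)-\frac12\Big)\geq\alpha_jB.
\]
Thus the bound in \eqref{eq:p} holds for these $p_j$, and \eqref{eq:mean} follows.

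If $\widehat\theta^{(k)}_\rho>\zeta$, the right derivative of the convex objective at $\zeta$ is nonpositive.
As $\rho'_+(-x)=-\rho'_-(x)$, this means that $\sum_j\psi(\bar\theta_j-\zeta)\geq0$.
Weighted AM--GM gives
\[
1+2\eps y\geq(1+2\eps)^{(1+y)/2}(1-2\eps)^{(1-y)/2},\qquad|y|\leq1,
\]
so once more $\prod_jY_j\geq(1-4\eps^2)^{k/2}$. Markov's inequality and a change of signs finish the proof as before. \qed

\subsection{Proof of Theorem \ref{th:U}.}
\label{sec:proofU}

We borrow the averaging device of \citet[Section 5]{Hoeffding}.
Let $\zeta$ be the claimed radius, and set $Y_J=1+2\eps$ if $\bar\theta_J>\zeta$ and $Y_J=1-2\eps$ otherwise.
Let $T$ be the average of $Y_{J_1}\cdots Y_{J_k}$ over all $k$-tuples of disjoint subsamples of size $n$.
By \eqref{eq:mean}, $\E T\leq(1-4\eps^2)^k$.

Every $J$ occurs equally often in these tuples, so by AM--GM, $T$ is at least the $k$-th power of the geometric mean of all the $Y_J$.
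If $\widetilde\theta^{(k)}>\zeta$, at least half of the $Y_J$ equal $1+2\eps$, whence $T\geq(1-4\eps^2)^{k/2}$.
We conclude as in section \ref{sec:proof1}. \qed

\subsection{Proof of Lemma \ref{lem}.}
\label{sec:prooflem}

The function $\Phi$ is concave on $[0,1]$ and $\Phi(1)>0.84>5/6$, so $\Phi(x)\geq\frac12+\frac x3$ on this interval.
Taking $x=3\alpha_jb$ gives $\sigma_j\Phi^{-1}(\frac12+\alpha_jb)\leq3\sigma_j\alpha_jb=3H_kb$. \qed

\begin{thebibliography}{99}

\bibitem[Alon et al.(1996)]{AMS}
Alon, N., Matias, Y. and Szegedy, M. (1996) The space complexity of approximating the frequency moments. In \emph{Proc. 28th ACM Symposium on Theory of Computing}, 20--29.

\bibitem[Chernoff(1952)]{Chernoff}
Chernoff, H. (1952) A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.}, \textbf{23}, 493--507.

\bibitem[Hoeffding(1963)]{Hoeffding}
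Hoeffding, W. (1963) Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, \textbf{58}, 13--30.

\bibitem[Jerrum et al.(1986)]{JVV}
Jerrum, M., Valiant, L. and Vazirani, V. (1986) Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.}, \textbf{43}, 169--188.

\bibitem[Louati(2025)]{Louati}
Louati, S. (2025) Performance of the empirical median for location estimation in heteroscedastic settings. arXiv:2501.16956.

\bibitem[Lugosi and Mendelson(2019)]{LM}
Lugosi, G. and Mendelson, S. (2019) Mean estimation and regression under heavy-tailed distributions: a survey. arXiv:1906.04280.

\bibitem[Minsker(2019)]{M19}
Minsker, S. (2019) Distributed statistical estimation and rates of convergence in normal approximation. \emph{Electron. J. Statist.}, \textbf{13}, 5213--5252.

\bibitem[Minsker and Strawn(2017)]{MS}
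Minsker, S. and Strawn, N. (2017) Distributed statistical estimation and rates of convergence in normal approximation. arXiv:1704.02658.

\bibitem[Nemirovski and Yudin(1983)]{NY}
Nemirovski, A. and Yudin, D. (1983) \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem[Shevtsova(2011)]{Shevtsova}
Shevtsova, I. (2011) On the absolute constants in the Berry--Esseen type inequalities for identically distributed summands. arXiv:1111.6554.

\bibitem[Sipser(2006)]{Sipser}
Sipser, M. (2006) \emph{Introduction to the Theory of Computation}, 2nd edn. Thomson.

\bibitem[Waudby-Smith and Ramdas(2024)]{WR}
Waudby-Smith, I. and Ramdas, A. (2024) Estimating means of bounded random variables by betting. \emph{J. R. Statist. Soc. B}, \textbf{86}, 1--27.

\bibitem[Xia(2018)]{Xia}
Xia, D. (2018) Non-asymptotic bounds for percentiles of independent non-identical random variables. arXiv:1808.07997.

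\end{thebibliography}

\appendix

\section{A counterexample to the bound (\ref{eq:printed}).}
\label{app}

Step (a) in section 5.3 of \citep{MS} applies the bounded difference inequality as though the range of $\rho'$ had length $\|\rho'\|_\infty$, whereas its length is $2\|\rho'\|_\infty$.
The following example shows that this affects the statement \eqref{eq:printed} as well as its proof. It has no bearing on Theorem 1 of that paper.

Take $s=4$, $\theta_\ast=0$, $L>1$, and let $k>400$ be a multiple of $3$.
Let $\bar\theta_j=\sigma_jZ_j$, where the $Z_j$ are independent standard normal variables, $\sigma_j=1$ for $j\leq k/3$, and $\sigma_j=L^2$ otherwise.
Such estimators arise as means of Gaussian data, and all $g_j$ vanish.
Let $\rho'$ be the odd function that interpolates linearly between the points
\[
(0,0),\quad(1/L,1/2),\quad(L,1/2),\quad(L+1,1),
\]
and equals $1$ beyond $L+1$. We may take $C_\rho=1/L$.

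Fix $k$ and let $L\to\infty$. Then $H_k\to3$ and $r_0\to r:=18/\sqrt k<0.9$, so the proviso in \eqref{eq:printed} holds for large $L$. Almost surely,
\[
\sum_{j=1}^k\rho'(\bar\theta_j-r_0)\ \longrightarrow\ S_k:=\frac12\sum_{j\leq k/3}\sign(Z_j-r)+\sum_{j>k/3}\sign(Z_j).
\]
When the sum on the left is positive, every minimizer exceeds $r_0$. By Fatou's lemma,
\[
\liminf_{L\to\infty}\pr{\widehat\theta^{(k)}_\rho>r_0}\geq\pr{S_k>0}.
\]
Now let $k\to\infty$. We have $\E S_k/\sqrt k\to-6/\sqrt{2\pi}$ and $\mathrm{Var}(S_k)/k\to3/4$.
The summands are independent and bounded, so Lindeberg's central limit theorem gives
\[
\pr{S_k>0}\to1-\Phi\big(\sqrt{24/\pi}\big)>0.0028.
\]
The failure probability allowed in \eqref{eq:printed} is $4e^{-8}<0.0014$. Hence that bound fails if we choose first $k$ and then $L$ large enough.

\end{document}
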